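\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{A Short Proof of the Time-Periodic\\ Agmon--Douglis--Nirenberg Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kyed and Sauer on maximal $L^p$ regularity for time-periodic parabolic boundary value problems. The complementing condition makes the boundary expressions of a solution satisfy a first-order system in the normal variable, with the boundary data as initial values. The resolvent of this system is a whole-space Marcinkiewicz multiplier. This yields existence, uniqueness, the coercive estimate and a solution formula, with no Poisson kernel estimates and no multipliers on trace spaces.
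\end{abstract}

\section{Introduction}

Fix $T>0$, $p\in(1,\infty)$ and $n\ge2$. We regard $T$-periodic functions of time as functions on $\T:=\R/T\Z$ and consider
\begin{equation}\label{eq:problem}
\left\{\begin{aligned}
\partial_tu+Au&=f&&\text{in }\T\times\Omega,\\
B_ju&=g_j&&\text{on }\T\times\partial\Omega\quad(j=1,\dots,m).
\end{aligned}\right.
\end{equation}
Here $\Omega\subset\R^n$ is a domain, $D:=-i\partial_x$, and the operators
\[
A=\sum_{|\alpha|\le2m}a_\alpha(x)D^\alpha,\qquad
B_j=\sum_{|\alpha|\le m_j}b_{j,\alpha}(x)D^\alpha,\qquad 0\le m_j<2m,
\]
have complex coefficients and principal parts $A^H$, $B_j^H$. Let $\cP u$ be the mean of $u$ over $\T$ and $\cP_\perp:=\mathrm{id}-\cP$. Functions with $\cP u=0$ are called \emph{purely oscillatory}, and the subscript $\perp$ restricts a function space to them. The solution space $W=W^{1,2m,p}$ and the boundary spaces $X_l$ are defined in Section~\ref{sec:spaces}.

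\begin{defn}
For $A^H,B_1^H,\dots,B_m^H$ with constant coefficients and a unit vector $\nu\in\R^n$, we consider the following conditions.
\begin{enumerate}
\item[\rm(E)] For linearly independent $\zeta,\xi\in\R^n$, the polynomial $z\mapsto A^H(\zeta+z\xi)$ has $m$ roots in each of the half-planes $\C_\pm:=\{\pm\operatorname{Im}z>0\}$.
\item[\rm(A)] $A^H(\xi)\notin i\R$ for all $\xi\in\R^n\setminus\{0\}$.
\item[\rm(C)] For $\eta\in\R$ and $\zeta\perp\nu$ with $(\eta,\zeta)\ne0$, the polynomials $z\mapsto B_j^H(\zeta+z\nu)$ are linearly independent modulo $\prod_\tau(z-\tau)$. The product runs over the roots of $i\eta+A^H(\zeta+z\nu)$ in $\C_+$, with multiplicity.
\end{enumerate}
\end{defn}

Together these say that $A^H$ is properly elliptic and that Agmon's complementing condition \cite{Agmon} holds on the two rays $e^{\pm i\pi/2}$. Our purpose is to reprove the main theorem of \textsc{Kyed} and \textsc{Sauer} \cite[Theorem 1.4]{KS}.

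\begin{thm}\label{thm:half}
Let $A^H,B_1^H,\dots,B_m^H$ have constant coefficients and satisfy {\rm(E), (A), (C)} with $\nu=e_n$. For all $f\in L^p_\perp(\T\times\R^n_+)$ and $g_j\in\cP_\perp X_{m_j}$, exactly one $u\in W_\perp(\T\times\R^n_+)$ solves
\begin{equation}\label{eq:half}
\left\{\begin{aligned}
\partial_tu+A^Hu&=f&&\text{in }\T\times\R^n_+,\\
B_j^Hu&=g_j&&\text{on }\T\times\partial\R^n_+\quad(j=1,\dots,m).
\end{aligned}\right.
\end{equation}
With $C$ depending only on $p$, $T$, $n$ and the operators, it satisfies
\begin{equation}\label{eq:est}
\norm u_W\le C\Big(\norm f_p+\sum_{j=1}^m\norm{g_j}_{X_{m_j}}\Big).
\end{equation}
\end{thm}

The idea of the proof is as follows. Factor the symbol of $\partial_t+A^H$, as a polynomial in $z=\xi_n$, into $P_+P_-$, where $P_\pm$ has its roots in $\C_\pm$. By (C), the boundary symbols are a basis of the polynomials modulo $P_+$. Rescale them to a common order and call the resulting column $b$. Then there are a matrix $M$ and a row $c$, independent of $z$, with
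\[
zb\equiv Mb,\qquad 1\equiv cb\pmod{P_+}.
\]
For $f=0$, the vector $w=bu$ therefore solves $D_nw=Mw$, its value at $x_n=0$ is prescribed, and $u=cw$. If $v$ is any function with the prescribed value at $x_n=0$, this initial value problem is solved by
\begin{equation}\label{eq:idea}
w=(D_n-M)^{-1}\,Y_-\,(D_n-M)v,
\end{equation}
where $Y_-$ is the indicator function of $\{x_n<0\}$. The estimate can be read off from \eqref{eq:idea} with the scalar Marcinkiewicz theorem. Besides that theorem and its transference to $\T\times\R^n$, we quote only the description of real interpolation spaces as spaces of traces, which supplies $v$.

Localization then gives the second result of \cite{KS}, the time-periodic form of the estimate of \textsc{Agmon}, \textsc{Douglis} and \textsc{Nirenberg} \cite{ADN}. This step is standard. It is left to the reader in \cite{KS}, and we include it for completeness.

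\begin{thm}\label{thm:domain}
Let $\partial\Omega$ be uniformly of class $C^{2m}$, with inner normal $\nu$. Let all $a_\alpha$ belong to $L^\infty(\Omega)$, those with $|\alpha|=2m$ being uniformly continuous on $\overline\Omega$. Let $b_{j,\alpha}\in C^{2m-m_j}(\partial\Omega)$ be bounded together with their derivatives up to that order. Assume {\rm(E), (A)} on the closure of $\{A^H(x,\cdot):x\in\Omega\}$, and {\rm(C)} on the closure of $\{(A^H(x,\cdot),(B_j^H(x,\cdot))_j,\nu(x)):x\in\partial\Omega\}$. Then every $u\in W(\T\times\Omega)$ satisfies
\begin{equation}\label{eq:ADN}
\norm u_W\le C\Big(\norm{\partial_tu+Au}_p+\sum_{j=1}^m\norm{B_ju}_{X_{m_j}(\T\times\partial\Omega)}+\norm u_p\Big).
\end{equation}
\end{thm}

We comment on earlier proofs. In \cite{KS}, the Dirichlet problem is first solved weakly in Bessel potential spaces on the half-space, and the regularity is raised in $m$ steps. General boundary conditions are then reduced to Dirichlet conditions by contour integral solutions of an ordinary differential equation and a characteristic matrix acting between trace spaces. \textsc{Neuttiens} and \textsc{Sauer} \cite{NS} recently extended this approach to a much broader class of mixed-order problems. They invert the factor $P_+$ on functions with vanishing traces and solve a complementing problem on the trace spaces. A second route is to prove $\mathcal R$-bounds for the resolvent problem and apply an operator-valued multiplier theorem \cite{AB,EKS}. The $\mathcal R$-bounds come from kernel estimates \cite{DHP03}, or from multiplier estimates for the Poisson symbols combined with Volevich's trick and the one-sided Hilbert transform \cite{Denk,Volevich}. The proof below needs no preliminary Dirichlet problem, regularity iteration, operator between trace spaces, kernel estimate or $\mathcal R$-bound.

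Several of its ingredients are borrowed. The group $\T\times\R^n$, the projection $\cP_\perp$ and the use of transference come from \cite{KS}. The support properties of the factors $P_\pm$, also used there, go back to \textsc{Peetre} \cite{Peetre} and \textsc{Arkeryd} \cite{Arkeryd}. Reducing the boundary operators modulo $P_+$ and passing to a first-order system is classical; see \textsc{Treves} \cite[Chapter III]{Treves}. Expressing the solution through an extension of the boundary data is the idea behind Volevich's trick. What we add is the choice of the boundary expressions themselves as the unknowns of the system, combined with \eqref{eq:idea}. We do not know of an earlier proof that proceeds in this way.

\begin{rem}
The restriction $m_j<2m$ is implicit in the spaces used in \cite{KS}. For bounded $\Omega$, the closures in Theorem~\ref{thm:domain} only mean that the conditions hold at each point of $\overline\Omega$ and $\partial\Omega$, respectively. For unbounded $\Omega$ they express a uniformity that has to be understood in \cite[Theorem 1.5]{KS} as well. Indeed, for $A=-(1+|x|^2)^{-1}\Delta$ on $\R^n_+$ with the Dirichlet condition, translating $u\in C_0^\infty(\R^n_+)$ to infinity in \eqref{eq:ADN} would give $\norm u_{W^{2,p}}\le C\norm u_p$.
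\end{rem}

\section{Preliminaries and Notation}

\subsection{Notation and Function Spaces}\label{sec:spaces}

Put $G:=\T\times\R^n$, $G_\pm:=G\cap\{\pm x_n>0\}$ and $H:=\T\times\R^{n-1}$. Let $Y_\pm$ be the indicator function of $G_\pm$. The space $W(\T\times\Omega)$ consists of the functions with
\[
\norm u_W:=\norm{\partial_tu}_p+\sum_{|\alpha|\le2m}\norm{D^\alpha u}_p<\infty .
\]
As in \cite{KS}, the boundary spaces are defined by real interpolation:
\[
X_l:=W^{\kappa,2m\kappa,p}(H):=\big(L^p(H),W(H)\big)_{\kappa,p},\qquad
\kappa=1-\frac l{2m}-\frac1{2mp},\quad 0\le l<2m .
\]
The same definition, with a uniform atlas, is used on $\T\times\partial\Omega$. If $h$ and $D_nh$ belong to $L^p$, then $x_n\mapsto h(\cdot,x_n)$ is continuous into $L^p(H)$, and $\gamma h$ denotes its value at $x_n=0$. The usual higher-order reflection in $x_n$ extends $W_\perp(G_+)$ to $W_\perp(G)$.

We write the frequency variable as $(\omega,z)$, with $\omega=(\eta,\xi')\in\R\times\R^{n-1}$ and $z=\xi_n$, and set $\Lambda(\omega):=(\eta^2+|\xi'|^{4m})^{1/4m}$.

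\subsection{Fourier Multipliers}

The following is the Marcinkiewicz theorem \cite[Chapter IV, \S6]{Stein} combined with de Leeuw's transference principle \cite[Theorem B.2.1]{EG}.

\begin{prop}\label{prop:marc}
Let $a\in C^\infty(\R^{n+1})$, and let $\zeta^\alpha\partial^\alpha a(\zeta)$ be bounded for every $\alpha\in\{0,1\}^{n+1}$. Then the restriction of $a$ to $\frac{2\pi}T\Z\times\R^n$ is a Fourier multiplier on $L^p(G)$.
\end{prop}

\begin{defn}
A \emph{symbol of order $d$} is a function $a=N/Q$ on $\{\omega\ne0\}\times\R$ such that
\[
a(\lambda^{2m}\eta,\lambda\xi',\lambda z)=\lambda^da(\eta,\xi',z)\qquad(\lambda>0),
\]
where $N$ and $Q$ are polynomials in $z$ with coefficients smooth in $\omega\ne0$, and $Q$ is monic without real roots. It is \emph{proper} if $\deg N\le\deg Q$, \emph{polynomial} if $Q=1$, and \emph{tangential} if it does not depend on $z$. Degrees always refer to $z$.
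\end{defn}

Since $\{\Lambda=1\}$ is compact, homogeneity gives
\begin{equation}\label{eq:size}
|a(\omega,z)|\le C\Lambda^d\,(1+|z|/\Lambda)^{\deg N-\deg Q}.
\end{equation}
Derivatives of symbols are symbols, and purely oscillatory distributions contain only frequencies with $|\eta|\ge2\pi/T$. Hence each symbol acts as a Fourier multiplier on the space $\mathscr S'_\perp(G)$ of purely oscillatory tempered distributions, and products of symbols act by composition. We denote a symbol and its operator by the same letter, except that $z$ acts as $D_n$.

\begin{lem}\label{lem:mult}
Let $a=N/Q$ be a symbol.
\begin{enumerate}[\rm(i)]
\item If $a$ is proper and of order $\le0$, it is bounded on $L^p_\perp(G)$.
\item If, in addition, all roots of $Q$ lie in $\C_\pm$ and $h\in L^p_\perp(G)$ vanishes on $G_\mp$, then $ah$ vanishes on $G_\mp$.
\item If $a$ is polynomial and $h\in\mathscr S'_\perp(G)$ vanishes on $G_+$, then so does $ah$. If $a$ is tangential and $h,ah\in L^p_\perp(G)$, then $aY_+h=Y_+ah$.
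\end{enumerate}
\end{lem}

\begin{proof}
(i) By the quotient rule, $\omega_k\partial_{\omega_k}$ and $z\partial_z$ map proper symbols to proper symbols of the same order. By \eqref{eq:size}, these are bounded on $\{|\eta|\ge\pi/T\}$. Apply Proposition~\ref{prop:marc} to $\chi(\eta)a$, where $\chi$ is smooth, vanishes for $|\eta|\le\pi/T$ and equals $1$ for $|\eta|\ge2\pi/T$.

(ii) By (i) we may assume $h\in C_0^\infty(G_\pm)$. For fixed $\omega$, the function $a(\omega,\cdot)$ is a linear combination of $1$ and fractions $(z-\tau)^{-r}$ with $\tau\in\C_\pm$. Up to a constant, such a fraction is the Fourier transform of $Y_\pm x_n^{r-1}e^{i\tau x_n}$. So the Fourier transform of $ah$ in $(t,x')$ is, for each $\omega$, a convolution in $x_n$ of two measures supported in $\{\pm x_n\ge0\}$.

(iii) A tangential symbol commutes with multiplication by $\chi(x_n)$ for $\chi\in C_0^\infty(0,\infty)$. As $D_n$ is local, the first claim follows. For the second, let $\chi$ increase to $Y_+$.
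\end{proof}

Let $\cR$ be the set of polynomial symbols whose order and degree are both at most $2m$. It contains the symbols of $\partial_t$ and of $D^\alpha$, $|\alpha|\le2m$. Put $Q_0:=i\eta+|\xi'|^{2m}+z^{2m}$. Lemma~\ref{lem:mult}(i), applied to $R/Q_0$, gives
\begin{equation}\label{eq:mixed}
\norm{Ru}_p\le C\norm{Q_0u}_p\le C\norm u_W\qquad(R\in\cR,\ u\in\mathscr S'_\perp(G)).
\end{equation}

\subsection{Extension of Boundary Data}

\begin{lem}\label{lem:lift}
Let $0\le l<2m$ and $g\in\cP_\perp X_l$. There is $V\in W_\perp(G)$ with $\gamma D_n^lV=g$ and $\norm V_W\le C\norm g_{X_l}$.
\end{lem}

\begin{proof}
The trace method of interpolation \cite[Theorems 1.8.2, 1.8.3]{Triebel} states the following for Banach spaces $E_1\hookrightarrow E_0$. Each $g\in(E_0,E_1)_{1-(l+1/p)/2m,\,p}$ is the $l$-th derivative at $0$ of some $V\in L^p(\R_+;E_1)\cap W^{2m,p}(\R_+;E_0)$ of norm at most $C\norm g$. Take $E_0=L^p(H)$ and $E_1=W(H)$. Extend $V$ to $x_n<0$ by higher-order reflection and replace it by $i^l\cP_\perp V$. Then $\norm{Q_0V}_p\le C\norm g_{X_l}$, and \eqref{eq:mixed} bounds $\norm V_W$.
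\end{proof}

\section{Constant Coefficients in the Whole- and Half-Space}

Throughout this section the hypotheses of Theorem~\ref{thm:half} are in force, and $P:=i\eta+A^H(\xi',z)$ is the symbol of $\partial_t+A^H$.

\subsection{The Whole Space}

\begin{lem}\label{lem:whole}
Condition {\rm(A)} implies that $P:W_\perp(G)\to L^p_\perp(G)$ is an isomorphism.
\end{lem}

\begin{proof}
By (A), $P(\omega,\cdot)$ has no real root for $\omega\ne0$, and its leading coefficient is the constant $A^H(e_n)\ne0$. So Lemma~\ref{lem:mult}(i) applies to $R/P$ for every $R\in\cR$.
\end{proof}

\subsection{The First-Order System}

For $\omega\ne0$ write $P=P_+P_-$, where $P_\pm$ has its roots in $\C_\pm$ and $P_+$ is monic. The degree of $P_+$ is locally constant on the connected set $\{\omega\ne0\}$, and by (E) it is $m$ when $\eta=0$. So both factors have degree $m$. They are smooth in $\omega$ by the inverse function theorem: the derivative $(r,s)\mapsto rP_-+sP_+$ of the product map, where $\deg r,\deg s<m$, is invertible because $P_+$ and $P_-$ are coprime. By uniqueness of the factorization they are homogeneous. Thus $P_\pm$ are polynomial symbols of order $m$.

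We write $R\equiv S$ if $R-S$ is $P_+$ times a polynomial symbol. Let $b$ be the column with entries
\[
b_j:=\Lambda^{s_j}B_j^H(\xi',z),\qquad s_j:=2m-1-m_j\ge0 .
\]
Each $b_j$ has order $2m-1$ and degree at most $2m-1$.

\begin{lem}\label{lem:alg}
For each polynomial symbol $R$ of order $d$ there is a unique row $c_R$ of tangential symbols with $R\equiv c_Rb$, and it has order $d-2m+1$. Let $c$ be the row belonging to $R=1$, and let $M$ be the matrix of order $1$ with rows $c_{zb_j}$. Then
\begin{equation}\label{eq:alg}
1\equiv cb,\qquad zb\equiv Mb,\qquad c_R=c\,R(M),
\end{equation}
where $R(M)$ is obtained by substituting $M$ for $z$. The entries of
\begin{equation}\label{eq:res}
(z-M)^{-1},\qquad\Lambda(z-M)^{-1},\qquad z(z-M)^{-1}
\end{equation}
are proper symbols of order $\le0$ whose denominators have all their roots in $\C_+$.
\end{lem}

\begin{proof}
By (C), the remainders of $b_1,\dots,b_m$ on division by $P_+$ are a basis of the polynomials of degree less than $m$. This determines $c_R(\omega)$. It is smooth by Cramer's rule, since $P_+$ is monic, and homogeneous by uniqueness.

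Iterating $zb\equiv Mb$ gives $Rb\equiv R(M)b$. Hence $R\equiv Rcb\equiv cR(M)b$, which proves \eqref{eq:alg}. Taking $R=P_+$ gives $P_+(M)b\equiv0$, so $P_+(M)=0$ and the eigenvalues of $M$ lie in $\C_+$. The last claim now follows from $(z-M)^{-1}=\operatorname{adj}(z-M)/\det(z-M)$.
\end{proof}

\subsection{The Half Space}

\begin{thm}\label{thm:exist}
Given $F\in L^p_\perp(G)$ and $V_1,\dots,V_m\in W_\perp(G)$, put
\begin{equation}\label{eq:formula}
u_0:=P^{-1}F,\quad
v_j:=\Lambda^{s_j}\big(D_n^{m_j}V_j-B_j^Hu_0\big),\quad
w:=(D_n-M)^{-1}Y_-(D_n-M)v .
\end{equation}
Then $u:=(u_0+cw)|_{G_+}$ belongs to $W_\perp(G_+)$ and satisfies
\[
Pu=F\ \text{ on }G_+,\qquad\gamma B_j^Hu=\gamma D_n^{m_j}V_j,\qquad
\norm u_W\le C\Big(\norm F_p+\sum_j\norm{V_j}_W\Big).
\]
\end{thm}

\begin{proof}
The entries of $h:=(D_n-M)v$ are sums of terms $RV_j$ and $Ru_0$ with $R\in\cR$. We apply Lemma~\ref{lem:mult}(i) to \eqref{eq:res}, and then use \eqref{eq:mixed} and Lemma~\ref{lem:whole}:
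\begin{equation}\label{eq:w}
\norm w_p+\norm{\Lambda w}_p+\norm{D_nw}_p\le C\norm h_p\le C\Big(\norm F_p+\sum_j\norm{V_j}_W\Big).
\end{equation}

\emph{Equation and estimate.} The function $(D_n-M)w=Y_-h$ vanishes on $G_+$. For a polynomial symbol $R$, the matrix $RI-R(M)$ is a polynomial multiple of $z-M$. Lemma~\ref{lem:mult}(iii) and \eqref{eq:alg} therefore give
\begin{equation}\label{eq:key}
R\,cw=c\,R(M)w=c_Rw\qquad\text{on }G_+ .
\end{equation}
Since $c_P=0$, we get $Pu=F$ on $G_+$. For $R\in\cR$ the row $c_R\Lambda^{-1}$ has order $\le0$, so $\norm{c_Rw}_p\le C\norm{\Lambda w}_p$. With \eqref{eq:w} and Lemma~\ref{lem:whole}, this proves $u\in W_\perp(G_+)$ and the estimate.

\emph{Boundary values.} By Lemma~\ref{lem:mult}(ii), $v-w=(D_n-M)^{-1}Y_+h$ vanishes on $G_-$. Hence
\[
\psi_j:=B_j^Hu_0+\Lambda^{-s_j}w_j
\]
equals $D_n^{m_j}V_j$ on $G_-$. On $G_+$ it equals $B_j^Hu$, by \eqref{eq:key} with $R=B_j^H=\Lambda^{-s_j}b_j$. Both $\psi_j$ and $D_n\psi_j$ belong to $L^p(G)$ by \eqref{eq:w}, so the traces of $\psi_j$ from the two sides agree.
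\end{proof}

\begin{thm}\label{thm:unique}
If $u\in W_\perp(G_+)$ satisfies $Pu=0$ and $\gamma B_j^Hu=0$ for all $j$, then $u=0$.
\end{thm}

\begin{proof}
Extend $u$ to an element of $W_\perp(G)$ and put $w:=bu$. By \eqref{eq:mixed}, the functions $w$, $\Lambda w$ and $D_nw$ belong to $L^p(G)$. By Lemma~\ref{lem:mult}(ii), $P_+u=P_-^{-1}Pu$ vanishes on $G_+$. So \eqref{eq:alg} and Lemma~\ref{lem:mult}(iii) give
\[
u=cw\quad\text{and}\quad(D_n-M)w=0\qquad\text{on }G_+ .
\]
Because $\gamma B_j^Hu=0$, we have $D_nY_+B_j^Hu=Y_+D_nB_j^Hu$. Applying $\Lambda^{s_j}$ and using Lemma~\ref{lem:mult}(iii), we find $D_nY_+w=Y_+D_nw$. The same lemma gives $MY_+w=Y_+Mw$. Thus $(D_n-M)Y_+w=0$ on all of $G$. Since $D_n-M$ is invertible on $\mathscr S'_\perp(G)^m$, it follows that $w=0$ on $G_+$, and hence $u=cw=0$ there.
\end{proof}

\section{Proof of the Main Theorems}

\begin{proof}[Proof of Theorem~\ref{thm:half}]
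Let $F$ be the extension of $f$ by zero. Take $V_j$ from Lemma~\ref{lem:lift} with $l=m_j$ and $g=g_j$. Theorem~\ref{thm:exist} gives a solution of \eqref{eq:half} satisfying \eqref{eq:est}, and Theorem~\ref{thm:unique} shows that it is the only one.
\end{proof}

The localization uses three standard facts about the function spaces, none of which was needed above. Let $u\in W(G_+)$, $|\alpha|<2m$ and $\eps>0$.
\begin{enumerate}
\item[(S1)] $X_l=W^{\kappa,p}(\T;L^p(\R^{n-1}))\cap L^p(\T;W^{2m\kappa,p}(\R^{n-1}))$, with Slobodecki\u{\i} spaces on the right.
\item[(S2)] $\norm{\gamma D^\alpha u}_{X_{|\alpha|}}\le C\norm u_W$.
\item[(S3)] The norms $\norm{D^\alpha u}_p$ and $\norm{\gamma D^\alpha u}_p$, and for $|\alpha|<l<2m$ also $\norm{\gamma D^\alpha u}_{X_l}$, are at most $\eps\norm u_W+C_\eps\norm u_p$.
\end{enumerate}
For (S1) see \cite[Section 1.13]{Triebel}. For (S2) and (S3) see \cite[Section 3]{DHP07} and \cite[Sections 3, 4]{MS}, or the summary in \cite[Section 2.3]{DG}. They are stated there for time intervals, and we apply them on $(0,2T)$.

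\begin{proof}[Proof of Theorem~\ref{thm:domain}]
\emph{Step 1: Constant coefficients.} In the setting of Theorem~\ref{thm:half}, let $u\in W(G_+)$. Both $\cP_\perp u$ and $e^{2\pi it/T}\cP u$ are purely oscillatory, so \eqref{eq:est} applies to them in view of (S2). (The oscillating factor is a variant of Agmon's device \cite{Agmon}.) We have
\[
P(e^{2\pi it/T}\cP u)=e^{2\pi it/T}\cP\big(Pu+\tfrac{2\pi i}Tu\big).
\]
The projections and multiplication by $e^{2\pi it/T}$ commute with $\gamma B_j^H$, and they are bounded on $X_l$ by interpolation. Adding the two estimates gives \eqref{eq:ADN} for $(A^H,B_j^H)$ on $\R^n_+$. In the same way, Lemma~\ref{lem:whole} gives \eqref{eq:ADN} on $\R^n$, without boundary terms.

\emph{Step 2: Perturbation.} By (S1) and the Leibniz rule, for $\beta=\beta(x')$,
\[
\norm{\beta g}_{X_l}\le C\norm\beta_\infty\norm g_{X_l}
+C\norm\beta_{C^{2m-l}}\sum_{|\sigma|<2m-l}\norm{D_{x'}^\sigma g}_p .
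\]
Let $L$ be a boundary operator of order $\le l$. Suppose that its coefficients have $C^{2m-l}$ norm at most $K$, and that those of order $l$ have supremum norm at most $\delta$. Then (S2) and (S3) give
\begin{equation}\label{eq:pert}
\norm{\gamma Lu}_{X_l}\le(C\delta+\eps)\norm u_W+C_{\eps,K}\norm u_p,
\end{equation}
with $C$ independent of $K$. The same bound holds for $\norm{Lu}_p$ if $L$ is an interior operator of order $\le2m$ with coefficients bounded by $K$, those of order $2m$ by $\delta$.

Freeze the principal parts at a point $x_0\in\partial\Omega$ and rotate $\nu(x_0)$ to $e_n$. The closure of the set of problems so obtained is compact, and by hypothesis Step~1 applies to each of its elements. By \eqref{eq:pert}, the constant in Step~1 is locally bounded on this closure, hence bounded. Using \eqref{eq:pert} again, we obtain $\delta>0$ such that \eqref{eq:ADN} holds on $\R^n_+$ whenever the principal coefficients stay within $\delta$ of those of a frozen problem. The constant depends on the perturbation only through $K$. The same argument applies on $\R^n$ for $x_0\in\Omega$.

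\emph{Step 3: Flattening.} In the rotated coordinates centred at $x_0\in\partial\Omega$, the domain is locally $\{x_n>\varphi(x')\}$ with $\varphi(0)=0$ and $\nabla\varphi(0)=0$. The size of the chart and the $C^{2m}$ bound for $\varphi$ do not depend on $x_0$. Pull the problem back by $\Phi(x):=(x',x_n+\varphi(x'))$. The new interior and boundary coefficients are bounded in $L^\infty$ and $C^{2m-m_j}$, uniformly in $x_0$. The principal ones are equicontinuous and agree at $0$ with the frozen ones, so they stay within $\delta$ of them on a ball of fixed radius. Outside a smaller ball we join all coefficients to the frozen ones with a cut-off function.

Step~2 now gives $r>0$ such that \eqref{eq:ADN} holds, with a uniform constant and with the boundary norms taken in the chart, for all $u$ supported in $|x-x_0|<r$. It holds likewise for $u$ supported in a ball of radius at most $r$ contained in $\Omega$.

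\emph{Step 4: Summation.} Take a smooth partition of unity $(\phi_i)$ on $\R^n$ and functions $\chi_i$ equal to $1$ near $\operatorname{supp}\phi_i$. Choose each family as the lattice translates of one function, with $\chi_i$ supported in a ball of radius $r/2$. Apply Step~3 to $\phi_iu$. The commutators $[A,\phi_i]$ and $[B_j,\phi_i]$ have lower order and act only on $\chi_iu$. So \eqref{eq:pert} with $\delta=0$ yields
\[
\norm{\phi_iu}_W\le C\Big(\norm{\phi_i(\partial_t+A)u}_p+\sum_j\norm{(\phi_iB_ju)\circ\Phi_i}_{X_{m_j}}\Big)
+\eps\norm{\chi_iu}_W+C_\eps\norm{\chi_iu}_p .
\]
The boundary terms occur only if the $i$-th ball meets $\partial\Omega$, and $\Phi_i$ is then a chart centred at a point of the intersection. The map $g\mapsto((\phi_ig)\circ\Phi_i)_i$ is bounded from $L^p(\T\times\partial\Omega)$ to $\ell^p(L^p(H))$ and from $W(\T\times\partial\Omega)$ to $\ell^p(W(H))$. Since $(\cdot,\cdot)_{\kappa,p}$ commutes with $\ell^p$ sums \cite[Theorem 1.18.1]{Triebel}, it is bounded from $X_l(\T\times\partial\Omega)$ to $\ell^p(X_l)$. Bounded overlap gives
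\[
\norm u_W^p\le C\sum_i\norm{\phi_iu}_W^p,\qquad\sum_i\norm{\chi_iu}_W^p\le C\norm u_W^p .
\]
Summing the $p$-th powers of the local estimates and choosing $\eps$ small proves \eqref{eq:ADN}.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Agmon} S.~Agmon, On the eigenfunctions and on the eigenvalues of general elliptic boundary value problems, \emph{Comm. Pure Appl. Math.} 15 (1962), 119--147.

\bibitem{ADN} S.~Agmon, A.~Douglis and L.~Nirenberg, Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions I, \emph{Comm. Pure Appl. Math.} 12 (1959), 623--727.

\bibitem{AB} W.~Arendt and S.~Bu, The operator-valued Marcinkiewicz multiplier theorem and maximal regularity, \emph{Math. Z.} 240 (2002), 311--343.

\bibitem{Arkeryd} L.~Arkeryd, On the $L^p$ estimates for elliptic boundary problems, \emph{Math. Scand.} 19 (1966), 59--76.

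\bibitem{Denk} R.~Denk, An introduction to maximal regularity for parabolic evolution equations, arXiv:2003.04554.

\bibitem{DHP03} R.~Denk, M.~Hieber and J.~Pr\"uss, $\mathcal R$-boundedness, Fourier multipliers and problems of elliptic and parabolic type, \emph{Mem. Amer. Math. Soc.} 166 (2003), no.~788.

\bibitem{DHP07} R.~Denk, M.~Hieber and J.~Pr\"uss, Optimal $L^p$-$L^q$-estimates for parabolic boundary value problems with inhomogeneous data, \emph{Math. Z.} 257 (2007), 193--224.

\bibitem{DG} H.~Dong and C.~Gallarati, Higher-order elliptic and parabolic equations with VMO assumptions and general boundary conditions, arXiv:1702.03254.

\bibitem{EG} R.~E.~Edwards and G.~I.~Gaudry, \emph{Littlewood--Paley and Multiplier Theory}, Springer, 1977.

\bibitem{EKS} T.~Eiter, M.~Kyed and Y.~Shibata, Periodic $L_p$ estimates by $\mathcal R$-boundedness: Applications to the Navier--Stokes equations, WIAS Preprint 2931, 2022.

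\bibitem{KS} M.~Kyed and J.~Sauer, On time-periodic solutions to parabolic boundary value problems of Agmon--Douglis--Nirenberg type, arXiv:1705.07230. Published under a shorter title in \emph{Math. Ann.} 374 (2019), 37--65. Our references are to the arXiv version.

\bibitem{MS} M.~Meyries and R.~Schnaubelt, Interpolation, embeddings and traces of anisotropic fractional Sobolev spaces with temporal weights, \emph{J. Funct. Anal.} 262 (2012), 1200--1229.

\bibitem{NS} G.~Neuttiens and J.~Sauer, From whole-space theory to boundary value problems for mixed-order PDEs, arXiv:2608.12250.

\bibitem{Peetre} J.~Peetre, Another approach to elliptic boundary problems, \emph{Comm. Pure Appl. Math.} 14 (1961), 711--731.

\bibitem{Stein} E.~M.~Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\bibitem{Treves} F.~Treves, \emph{Introduction to Pseudodifferential and Fourier Integral Operators}, Vol.~1, Plenum Press, 1980.

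\bibitem{Triebel} H.~Triebel, \emph{Interpolation Theory, Function Spaces, Differential Operators}, North-Holland, 1978.

\bibitem{Volevich} L.~R.~Volevich, Solvability of boundary value problems for general elliptic systems, \emph{Mat. Sb.} 68 (1965), 373--416.

\end{thebibliography}
\end{document}
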